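\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\title[The least area of large CMC surfaces]
{The Least Area of Large Constant Mean Curvature Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spherical symmetrization is used to study compact surfaces of constant mean
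curvature $H\ne0$ in $\bbR^3$ whose boundary lies in a ball of radius $R<1/|H|$.
We prove that such a surface either stays in the ball or has area at least
$2\pi H^{-2}(1+\sqrt{1-H^2R^2})$ outside it, with equality only for a spherical
cap. No assumption is made on the genus or on the length of the boundary.
As a consequence, the area characterization of spherical caps of L\'opez and
Montiel, proved by them for disks, holds in every genus.
\end{abstract}

\maketitle

\section*{Introduction}

Compact surfaces of constant mean curvature (CMC) $H\neq0$ whose boundary lies
in a closed ball of radius $R<1/|H|$ are of two kinds. The \emph{small} ones
stay in the ball, and the \emph{large} ones leave it.
Hildebrandt~\cite{Hil} showed that every rectifiable Jordan curve in the ball
bounds a small one. The search for a second solution, conjectured by Rellich,
was completed by Brezis and Coron~\cite{BC} and Struwe~\cite{Str}.
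The models for the two kinds are the spherical caps spanning a circle of
radius $R$. Their areas are
\[
\mathcal A_\pm(H,R)=\frac{2\pi}{H^2}\Bigl(1\pm\sqrt{1-H^2R^2}\Bigr).
\]

The maximum principle separates the two kinds by their extent: a large surface
cannot be contained in the concentric ball of radius $1/|H|$.
Less is known about how area separates them.
L\'opez and Montiel~\cite{LM1} proved in 1995 that a CMC \emph{disk} which
spans a circle of radius $R$, and has area at most $\mathcal A_+$, is a
spherical cap. Their proof depends on the isoperimetric inequality of Barbosa
and do Carmo~\cite{BdC}, which needs a simply connected surface and gives no
information when the boundary is long. Espinar~\cite{Esp} and Maximo and
Nunes~\cite{MN} have recently removed the area hypothesis for disks.
In higher genus it cannot be removed, since Kapouleas~\cite{Kap} constructed
CMC surfaces of every genus $g\ge3$ spanning a circle.
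The height estimate of~\cite{LM2} does hold in every genus. Applied to a plane
tangent to the ball, however, it gives a large surface only the area
$2\pi H^{-2}(1-|H|R)$, which is less than half of $\mathcal A_+$.

This leaves two questions: what is the least area of a large surface, and does
the theorem of L\'opez and Montiel hold in higher genus? We answer both.
The following is proved below as Theorems~\ref{thm:main1}
and~\ref{thm:main2}.

\begin{theorem*}
Let a compact surface of constant mean curvature $H\ne0$ have its boundary in a
closed ball of radius $R<1/|H|$. If the surface leaves the ball, then its part
outside the ball has area at least $\mathcal A_+(H,R)$. Equality holds only if
that part is a spherical cap spanning a great circle of the ball.
In particular, an immersed CMC surface of any genus which spans a circle of
radius $R$ and has area at most $\mathcal A_+(H,R)$ is a spherical cap.
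\end{theorem*}

In the area estimate the surface may have self-intersections and branch points.
Its boundary may have any number of components and need not be rectifiable.
To our knowledge the estimate is new even for disks.

The proof slices the surface by spheres concentric with the ball, and replaces
each slice by a circle enclosing the same signed solid angle. This is modeled
on the slicing by parallel planes in~\cite{LM2}, where the coarea formula is
combined with the isoperimetric inequality in each slice. For planes the flux
formula determines the remaining unknown, the integral of the slope along a
slice. For spheres it does not, and we treat that integral as a variable: it
defines a \emph{center} on the axis of the symmetrized surface.
When the center is at distance at least $1/|H|$ from the symmetrized slice,
the isoperimetric inequality of $\bbR^3$ gives the estimate. When it is closer,
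the center moves monotonically, and this bounds the growth of area from below.

Part~\ref{part1} proves the area estimate. Part~\ref{part2} applies it to
surfaces with a planar boundary curve.

\section*{Surfaces of constant mean curvature}

\subsection*{$H$-surfaces}
Let $\Sigma$ be a compact connected Riemann surface with nonempty boundary and
interior $\Sigma^\circ$. An \emph{$H$-surface} is a nonconstant map
$f\in C^0(\Sigma,\bbR^3)\cap C^2(\Sigma^\circ,\bbR^3)$ which in local conformal
coordinates $w=w_1+iw_2$ satisfies
\[
f_{w_1w_1}+f_{w_2w_2}=2H\,f_{w_1}\times f_{w_2},\qquad
|f_{w_1}|=|f_{w_2}|,\qquad \ip{f_{w_1}}{f_{w_2}}=0 .
\]
An immersion with constant mean curvature $H\ne0$ is oriented by its mean
curvature vector, and is an $H$-surface for the induced conformal structure.

We will use the following standard facts (see~\cite{DHT}). The map $f$ is real
analytic on $\Sigma^\circ$, its branch points are isolated, and its unit normal
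$N$ extends continuously across them. At every interior point,
\begin{equation}\label{eq:expansion}
f(w)=f(0)+\operatorname{Re}(\alpha w^m)+o(|w|^m)
\end{equation}
for some $m\ge1$, where $\operatorname{Re}\alpha$ and
$\operatorname{Im}\alpha$ span the plane orthogonal to $N(0)$.

\subsection*{Normalization}
After a homothety and a choice of orientation we have $H=1$, and we assume this
in all proofs. Areas, lengths, gradients and Laplacians refer to the induced
metric. Then $\Delta f=2N$, so for every $o\in\bbR^3$,
\begin{equation}\label{eq:laplace}
\Delta|f-o|^2=4\bigl(1+\ip{f-o}{N}\bigr).
\end{equation}
Since $(\Delta\varphi)\,d\Sigma$ is conformally invariant, branch points do not
affect the divergence theorem or the maximum principle.
The closed ball of radius $R$ about the origin is denoted by $B_R$.

\part{The area estimate}\label{part1}

\section*{Outline of results}

Section~\ref{sec:iso} records two isoperimetric inequalities, in forms which
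allow self-intersections.
In Section~\ref{sec:symm} we symmetrize the part of an $H$-surface outside a
ball and define its center. We bound the area in terms of the position of the
center (Lemma~\ref{lem:static}) and derive a differential inequality for its
motion (Lemma~\ref{lem:motion}).
These are combined in Section~\ref{sec:area} to give Theorem~\ref{thm:main1}.

\section{Two isoperimetric inequalities}\label{sec:iso}

\subsection{Curves on the sphere}
The first lemma is the isoperimetric inequality of $\bbS^2$ with area counted
by winding numbers. Inequalities of this kind are classical;
compare~\cite{Wei}.

\begin{lemma}\label{lem:sphere}
Let $M$ be a compact oriented surface with boundary, and let $G:M\to\bbS^2$ be
smooth. Let $L$ be the length of $G|_{\partial M}$, and suppose that the
pullback of the area form has integral $\pm2\pi\omega$, with $0\le\omega\le2$.
Then $L\ge2\pi\sqrt{\omega(2-\omega)}$.
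\end{lemma}

\begin{proof}
Let $I(x)=\varphi(\dist(x,2\bbZ))$, where $\varphi(x)=\sqrt{x(2-x)}$.
On $[0,1]$ the function $\varphi$ is increasing and concave, and
$\varphi(0)=0$. Hence $I$ is even, continuous and subadditive on $\bbR$.
It agrees with $\varphi$ on $[0,2]$. The isoperimetric inequality for
measurable sets $E\subset\bbS^2$ reads $\Per E\ge2\pi I(|E|/2\pi)$.

Let $m\in L^1(\bbS^2,\bbZ)$ be the local degree of $G$. Then
$\int m=\pm2\pi\omega$, and $\int m\,d\eta=\int_{\partial M}G^*\eta$ for every
smooth $1$-form $\eta$. So $m$ has total variation at most $L$.
Put $E_j=\{m\ge j\}$ for $j>0$ and $E_j=\{m\le j\}$ for $j<0$, so that
$\int m=\sum_{j\ne0}\operatorname{sign}(j)|E_j|$.
By the coarea formula for functions of bounded variation,
\[
L\ge\sum_{j\ne0}\Per E_j\ge2\pi\sum_{j\ne0}I(|E_j|/2\pi)\ge2\pi I(\omega).
\qedhere
\]
\end{proof}

\subsection{Surfaces of revolution}
The second lemma is the isoperimetric inequality of Schwarz for a closed
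surface of revolution. Here $z$ is the height and $\sqrt{2y}$ is the distance
to the axis. We include a proof, since our profile curves need not be simple
and we need the case of equality.

\begin{lemma}\label{lem:rev}
Let $y\ge0$ and $z$ be absolutely continuous on $[x_0,x_1]$, with
$y(x_0)=y(x_1)=0$. Let $g\ge0$ be integrable, with
\[
g^2\ge y'^2+2yz'^2\quad\text{a.e.},\qquad S:=\int_{x_0}^{x_1}g>0 .
\]
Then $J:=\int(z\,dy-2y\,dz)$ satisfies $2J^2\le S^3$.

Moreover, if $J=S=2$, then $k(x)=1-\int_{x_0}^xg$ satisfies $2y=1-k^2$, and
$z'=k'$ almost everywhere on $\{y>0\}$.
\end{lemma}

\begin{proof}
Integration by parts gives $J=-3\int yz'$. Put $\lambda=\sqrt{S/2}$ and
$k=1-\lambda^{-2}\int_{x_0}^xg$, so that $k$ decreases from $1$ to $-1$.
Where $g>0$ we have $y^2z'^2\le yg\cdot\frac12(g-y'^2/g)$, and hence
\begin{equation}\label{eq:chain}
y|z'|\le\frac{yg}{2\lambda}+\frac\lambda4\Bigl(g-\frac{y'^2}{g}\Bigr)
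\le\frac{yg}{2\lambda}+\frac\lambda4\bigl((1+k^2)g-2ky'\bigr).
\end{equation}
The second inequality is $(y'-kg)^2\ge0$. Where $g=0$, both ends
of~\eqref{eq:chain} vanish. Now
\[
\int ky'=\lambda^{-2}\int yg
\qquad\text{and}\qquad
\int(1+k^2)g=\tfrac43S .
\]
Integrating~\eqref{eq:chain} therefore gives
$|J|\le3\int y|z'|\le\lambda S$, which is the inequality.

If $J=S=2$, then $\lambda=1$ and all these inequalities are equalities.
Thus $y'=kg=-kk'$, so $2y=1-k^2$. Then~\eqref{eq:chain} gives $-yz'=yg$.
\end{proof}

\section{The symmetrized surface}\label{sec:symm}

Throughout this section $H=1$ and $0<R<1$, and $f$ is an $H$-surface with
$f(\partial\Sigma)\subset B_R$. We write
\[
r=|f|,\qquad T=\max_\Sigma r,\qquad \Sigma_t=\{r>t\},\qquad\gamma_t=\{r=t\},
\]
and we assume that
\begin{equation}\label{eq:standing}
T>R\qquad\text{and}\qquad\Area(\Sigma_R)<4\pi .
\end{equation}

\subsection{Spherical slices}
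On $\Sigma_R$ let $s=-\ip fN/r$, so that $|\nabla r|^2=1-s^2$.
The function $r^2$ is real analytic and nonconstant on $\Sigma^\circ$. Hence
its critical set, which includes the branch points, has measure zero.
By Sard's theorem almost every $t\in(R,T)$ is a regular value of $r$. For such
$t$ the set $\gamma_t$ is a nonempty finite union of smooth closed curves.

\begin{notation}
For $t\in[R,T]$ define
\[
A(t)=\frac1{2\pi}\int_{\Sigma_t}1,\qquad
\omega(t)=\frac1{2\pi}\int_{\Sigma_t}\frac{s}{r^2},\qquad
W(t)=\frac1{2\pi}\int_{\Sigma_t}rs .
\]
For regular values $t\in(R,T)$ define
\[
a=\frac1{2\pi}\int_{\gamma_t}\frac1{|\nabla r|},\qquad
b=\frac1{2\pi}\int_{\gamma_t}\frac{s}{|\nabla r|},\qquad
p=\frac1{2\pi}\int_{\gamma_t}|\nabla r|,\qquad
\ell=\frac1{2\pi}\int_{\gamma_t}1 .
\]
\end{notation}

Thus $2\pi\omega$ is the signed solid angle of $f(\Sigma_t)$ seen from the
origin, and $2\pi W/3$ is the signed volume of the cone over it.
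Since the critical set has measure zero, the coarea formula shows that $A$,
$\omega$ and $W$ are absolutely continuous on $[R,T]$. They vanish at $T$, and
almost everywhere
\begin{equation}\label{eq:coarea}
A'=-a,\qquad\omega'=-b/t^2,\qquad W'=-tb .
\end{equation}

\begin{lemma}\label{lem:slices}
\emph{(i)} At every regular value $t\in(R,T)$,
\[
\ell^2\le ap,\qquad b^2\le a(a-p),\qquad tp=2(W-A).
\]
If $b^2=a(a-p)$, then $s=b/a$ on $\gamma_t$.

\emph{(ii)} $W\ge A$ on $[R,T]$.

\emph{(iii)} $s>0$ on $\Sigma_t$ for all $t$ sufficiently close to $T$.
\end{lemma}

\begin{proof}
We have $2\pi(a-p)=\int_{\gamma_t}s^2/|\nabla r|$. So the two inequalities in
(i), and the case of equality, follow from the Cauchy--Schwarz inequality.
For the identity, integrate $\Delta r^2=4(1-rs)$ over $\Sigma_t$, whose outer
conormal is $-\nabla r/|\nabla r|$. Since $p>0$, statement (ii) follows by
continuity.

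At a point where $r=T$, the expansion~\eqref{eq:expansion} shows that $f$ is
parallel to $N$, so $s=\pm1$. If $s=-1$, then $r^2$ is subharmonic and
nonconstant near an interior maximum, which is impossible. Hence $s=1$ on
$\{r=T\}$, and (iii) follows by compactness.
\end{proof}

\subsection{The profile curve}
We replace the slice $f(\gamma_t)$ by the horizontal circle on $\partial B_t$
which encloses the solid angle $2\pi\omega(t)$ about the north pole.
Wherever $0\le\omega\le2$, its radius $\rho\ge0$ and its height $z$ are given by
\[
u=1-\omega,\qquad \rho^2=2y=t^2(1-u^2),\qquad z=tu .
\]
By~\eqref{eq:coarea} we have $u'=b/t^2$, and a calculation gives
\begin{equation}\label{eq:profile}
y'^2+2yz'^2=\rho^2+b^2,\qquad zy'-2yz'=-tb=W' .
\end{equation}
The Jacobian of $G=f/r$ is $-s/r^2$, and $G|_{\gamma_t}$ has length
$2\pi\ell/t$. So Lemma~\ref{lem:sphere} gives $\ell\ge\rho$.
With Lemma~\ref{lem:slices}(i) we obtain
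\begin{equation}\label{eq:compare}
ap\ge\rho^2,\qquad a^2\ge ap+b^2\ge\rho^2+b^2 .
\end{equation}

The next lemma shows that the profile curve $(\rho,z)$ is defined on all of
$[R,T]$, and that it meets the axis only at $t=T$.

\begin{lemma}\label{lem:angle}
$0<\omega<2$ on $[R,T)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slices}(iii) this holds near $T$. If it fails somewhere,
let $t\in[R,T)$ be the largest value with $\omega(t)\in\{0,2\}$.
Then the profile is defined on $[t,T]$, and $y$ vanishes at both ends.
Traverse it from $T$ to $t$. By~\eqref{eq:profile} and~\eqref{eq:compare},
Lemma~\ref{lem:rev} applies with $g=a$, $S=A(t)$ and $J=W(t)$.
By Lemma~\ref{lem:slices}(ii),
\[
2A(t)^2\le2W(t)^2\le A(t)^3 .
\]
Hence $A(t)\ge2$, contrary to~\eqref{eq:standing}.
\end{proof}

\subsection{The center}
Moving the vertex of the cone along the axis to height $c$ changes the value
$W$ of the symmetrized surface to $W-cy$. We choose $c$ so that the result
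equals $A$, as it does for a cap of a unit sphere seen from its center.

\begin{definition}
For $t\in[R,T)$, the \emph{center} is the point on the axis at height
\[
c=\frac{2(W-A)}{\rho^2}.
\]
We put $\zeta=z-c$, and let $\delta=\sqrt{\rho^2+\zeta^2}>0$ be the distance
from the center to the symmetrized slice.
\end{definition}

The function $c$ is nonnegative and locally absolutely continuous on $[R,T)$.
Since $\rho^2+z^2=t^2$,
\begin{equation}\label{eq:triangle}
t^2=\delta^2+2c\zeta+c^2 .
\end{equation}

We now show that the area of $\Sigma_t$ is at least the solid angle which the
symmetrized surface subtends at its center.

\begin{lemma}\label{lem:static}
For every $t\in[R,T)$,
\begin{equation}\label{eq:static}
A(t)\ge1-\frac{\zeta(t)}{\delta(t)} .
\end{equation}
Moreover, if equality holds at some $t$ with $\delta(t)=1$, then $f(\Sigma)$
lies in a unit sphere whose center is at distance $c(t)$ from the origin.
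\end{lemma}

\begin{proof}
Fix $t$, and let $c$, $\zeta$, $\delta$ denote the values at $t$.
Put $\mu=1+\zeta/\delta>0$.

\textit{Step 1.}
Traverse the profile from $T$ to $t$, and continue it to the axis along the
circular arc
\[
\rho=\delta\sin\theta,\qquad z-c=\delta\cos\theta,\qquad
\arccos(\zeta/\delta)\le\theta\le\pi .
\]
We apply Lemma~\ref{lem:rev} to this curve, with $z-c$ in place of $z$.
Take $g=a$ on the profile and $g=\delta^2\sin\theta$ on the arc.
The profile contributes $A(t)$ to $S$, and $W(t)-cy(t)=A(t)$ to $J$.
The arc contributes $\mu\delta^2$ to $S$, and $\mu\delta^3$ to $J$.
Writing $A=A(t)$, the lemma and H\"older's inequality give
\[
2(A+\mu\delta^3)^2\le(A+\mu\delta^2)^3\le(A+\mu)(A+\mu\delta^3)^2 .
\]
Hence $A+\mu\ge2$, which is~\eqref{eq:static}.

\textit{Step 2.}
Suppose that equality holds and $\delta=1$. Then $J=S=2$.
For $\tau\in[t,T)$ put $k(\tau)=1-A(\tau)$, so that $k(t)=\zeta$ and $k'=a$.
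By the case of equality in Lemma~\ref{lem:rev},
\[
2y(\tau)=1-k^2,\qquad z(\tau)=k+c,\qquad\text{and hence}\qquad
\tau^2=1+2ck+c^2 .
\]
Substituting in~\eqref{eq:profile}, we find for almost every $\tau\in(t,T)$ that
\[
\rho^2+b^2=a^2,\qquad\tau b=(1+ck)\,a .
\]
The first equation and~\eqref{eq:compare} imply $b^2=a(a-p)$. So $s=b/a$ on
$\gamma_\tau$ by Lemma~\ref{lem:slices}(i). The second equation then gives
$2rs=r^2+1-c^2$ almost everywhere on $\Sigma_t$. By continuity,
\[
|f+N|^2=r^2-2rs+1=c^2\qquad\text{on }\Sigma_t .
\]

\textit{Step 3.}
Away from the branch points, $d(f+N)$ is a symmetric tracefree endomorphism of
the tangent plane. Differentiating $|f+N|^2=c^2$ shows that it annihilates
$\nabla r$, which is nonzero almost everywhere. Hence $d(f+N)=0$ on $\Sigma_t$.
By analyticity $f+N$ is a constant $o$ on $\Sigma^\circ$.
Thus $|f-o|=1$ and $|o|=c$.
\end{proof}

\subsection{Motion of the center}
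The estimate~\eqref{eq:static} is too weak when $\delta<1$. In that range we
use the following differential inequalities instead.

\begin{lemma}\label{lem:motion}
For almost every $t\in(R,T)$,
\begin{equation}\label{eq:motion}
ac\ge t\qquad\text{and}\qquad\rho^2c'\ge a\,(1-\delta^2).
\end{equation}
Moreover, $\limsup_{t\to T}c(t)\le T-1$.
\end{lemma}

\begin{proof}
\textit{Step 1.}
By Lemma~\ref{lem:slices}(i) we have $p=c\rho^2/t$. So $ac\ge t$ is a
restatement of $ap\ge\rho^2$.

\textit{Step 2.}
Differentiate $c\rho^2=2(W-A)$, using~\eqref{eq:coarea} and
$(\rho^2)'=2\rho^2/t-2ub$. This gives
\begin{equation}\label{eq:cprime}
\rho^2c'=2(a-p)-2b\,(t-cu).
\end{equation}
We also have
\[
\delta^2=t^2-2tcu+c^2=(t-cu)^2+\frac{cp}{t}.
\]
By Step 1 it follows that $a(t-cu)^2\le a\delta^2-p$.
Since $b^2/a\le a-p$,
\[
2b\,(t-cu)\le\frac{b^2}a+a(t-cu)^2\le a+a\delta^2-2p .
\]
Inserting this in~\eqref{eq:cprime} gives the second inequality
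in~\eqref{eq:motion}.

\textit{Step 3.}
For $t$ close to $T$ we have $0<s\le1$ on $\Sigma_t$, by
Lemma~\ref{lem:slices}(iii). Hence $W\le T^3\omega$ and $A\ge t^2\omega$.
Since $\rho^2=t^2\omega(2-\omega)$,
\[
c\le\frac{2(T^3-t^2)}{t^2(2-\omega)} .
\]
The right-hand side tends to $T-1$ as $t\to T$.
\end{proof}

\section{The area outside a ball}\label{sec:area}

Lemmas~\ref{lem:static} and~\ref{lem:motion} cover complementary positions of
the center, and together they give the sharp estimate.

\begin{theorem}\label{thm:main1}
Let $H\ne0$ and $0<R<1/|H|$. Let $f:\Sigma\to\bbR^3$ be an $H$-surface with
$f(\partial\Sigma)\subset B_R$ and $f(\Sigma)\not\subset B_R$. Then
\[
\Area\{|f|>R\}\ \ge\ \frac{2\pi}{H^2}\Bigl(1+\sqrt{1-H^2R^2}\Bigr).
\]
Equality holds if and only if $f(\Sigma)$ lies in a sphere of radius $1/|H|$
which meets $\partial B_R$ in a great circle of $\partial B_R$, and $f$ maps
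$\{|f|>R\}$ diffeomorphically onto the part of this sphere outside $B_R$.
\end{theorem}

\begin{proof}
Take $H=1$ and put $d=\sqrt{1-R^2}$. We must show that $A(R)\ge1+d$.
Since $1+d<2$, we may assume~\eqref{eq:standing}.

\textit{Case 1: $\delta(R)\ge1$.}
Evaluate all functions at $t=R$. Since $R<1\le\delta$ and $c\ge0$,
equation~\eqref{eq:triangle} shows that $\zeta<0$.
As $\rho\le R$, Lemma~\ref{lem:static} gives
\begin{equation}\label{eq:case1}
A(R)\ge1-\frac\zeta\delta=1+\sqrt{1-\frac{\rho^2}{\delta^2}}\ge1+d .
\end{equation}

\textit{Case 2: $\delta(R)<1$.}
Let $t_1\in(R,T]$ be maximal such that $\delta<1$ on $[R,t_1)$.
By Lemma~\ref{lem:motion}, $c$ is strictly increasing on this interval and has
a finite limit $c_1>0$ at $t_1$. By the same lemma, $a\ge t/c>t/c_1$ almost
everywhere on the interval. Hence
\begin{equation}\label{eq:growth}
A(R)>A(t_1)+\frac{t_1^2-R^2}{2c_1}.
\end{equation}
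We claim that
\begin{equation}\label{eq:start}
A(t_1)\ge\frac{(1+c_1)^2-t_1^2}{2c_1}.
\end{equation}
If $t_1<T$, then $\delta(t_1)=1$. By~\eqref{eq:triangle} the right-hand side
equals $1-\zeta(t_1)$, so the claim is Lemma~\ref{lem:static}.
If $t_1=T$, then $c_1\le T-1$ by Lemma~\ref{lem:motion}, so the right-hand side
is at most $0=A(T)$.
Combining~\eqref{eq:growth} and~\eqref{eq:start},
\[
A(R)>\frac{(1+c_1)^2-R^2}{2c_1}=1+\frac{c_1^2+d^2}{2c_1}\ge1+d .
\]

It remains to discuss equality. If $A(R)=1+d$, then we are in Case 1, with
equality throughout~\eqref{eq:case1}. Thus at $t=R$ we have $\delta=1$ and
$\rho=R$, and so $z=0$ and $c=-\zeta=d$.
By Lemma~\ref{lem:static}, $f(\Sigma)$ lies in a unit sphere whose center is at
distance $d$ from the origin. This sphere meets $\partial B_R$ in a great
circle, and its part $C$ outside $B_R$ has area $2\pi(1+d)$.
The map $f:\Sigma_R\to C$ is conformal, and it is proper because
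$f(\partial\Sigma)\subset B_R$. It is therefore a branched covering, and
comparing areas shows that its degree is one. The converse is clear.
\end{proof}

\part{Surfaces of small area}\label{part2}

\section*{Outline of results}

Theorem~\ref{thm:main1} places a surface of area less than $\mathcal A_+$ in one
ball. Lemma~\ref{lem:balls} then places it in every ball of radius less than
$1/|H|$ which contains its boundary. For planar boundaries this leads to
uniqueness, first for convex curves (Corollary~\ref{cor:convex}) and then, with
the sharp constant, for the circle (Theorem~\ref{thm:main2}).

\section{Uniqueness under an area bound}

We say that $f$ \emph{spans} a curve $\Gamma$ if $f$ is a smooth immersion up to
the boundary and maps $\partial\Sigma$ diffeomorphically onto $\Gamma$.

\subsection{Inclusion in balls}
The following lemma combines Theorem~\ref{thm:main1} with the usual sliding
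argument for small $H$-surfaces.

\begin{lemma}\label{lem:balls}
Let $H\ne0$ and $0<R<1/|H|$. Let $f$ be an $H$-surface with
$f(\partial\Sigma)\subset B_R$ and $\Area\{|f|>R\}<\mathcal A_+(H,R)$.
If a closed ball of radius less than $1/|H|$ contains $f(\partial\Sigma)$, then
its interior contains $f(\Sigma^\circ)$.
\end{lemma}

\begin{proof}
Let $O$ be the set of $o\in\bbR^3$ with $\max_{\partial\Sigma}|f-o|<1$. It is
convex. Let $O'\subset O$ be the open subset on which $\max_\Sigma|f-o|<1$.
By Theorem~\ref{thm:main1} we have $f(\Sigma)\subset B_R$, so $0\in O'$.

For $o\in O'$, the function $|f-o|^2$ is subharmonic and nonconstant
by~\eqref{eq:laplace}. So it attains its maximum only on $\partial\Sigma$.
The equality $\max_\Sigma|f-o|=\max_{\partial\Sigma}|f-o|$ passes to limits in
$o$. Hence $O'$ is closed in $O$, and $O'=O$.
\end{proof}

\subsection{Convex boundary}
L\'opez and Montiel~\cite{LM2} showed that CMC surfaces with convex planar
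boundary are graphs when they are small enough. For sufficiently curved
boundaries we obtain an explicit area threshold.

\begin{corollary}\label{cor:convex}
Let $\Gamma$ be a smooth closed convex plane curve with curvature greater than
$|H|>0$. Let $D$ be the domain it bounds, and let $R$ be its circumradius.
An $H$-surface spanning $\Gamma$ with area less than $\mathcal A_+(H,R)$ is a
graph over $D$. In particular this holds if its area is at most $2\pi/H^2$.
\end{corollary}

\begin{proof}
Let $\kappa>|H|$ be the minimum of the curvature. By Blaschke's rolling theorem,
at each point of $\Gamma$ there is a tangent disk of radius $1/\kappa$ which
contains $\Gamma$. In particular $R<1/|H|$.
Applying Lemma~\ref{lem:balls} to the balls having these disks as equatorial
disks, we find $f(\Sigma^\circ)\subset D\times\bbR$.

We now use two results of L\'opez, both stated in~\cite[Sections 3 and 4]{Lop}.
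First, if the curvature of $\Gamma$ exceeds $|H|$, then there is a graph over
$D$ with constant mean curvature $H$ and boundary $\Gamma$. Second, if such a
graph exists, then every compact $H$-surface in $D\times\bbR$ spanning $\Gamma$
is this graph or its reflection in the plane of $\Gamma$.
\end{proof}

\subsection{Circular boundary}
Finally we remove the topological hypothesis from the theorem of~\cite{LM1}.
The second case of the proof is a theorem of Barbosa~\cite{Bar}, and we include
the short argument.

\begin{theorem}\label{thm:main2}
Let $H\ne0$, and let $f$ be an $H$-surface of any genus which spans a circle of
radius $R$. Then $|H|R\le1$. If the area of $f$ is at most $\mathcal A_+(H,R)$,
then $f$ is an embedding onto a spherical cap.
\end{theorem}

\begin{proof}
Let the circle be horizontal and centered at the origin. Write the outer unit
conormal as $\nu=\nu_r\,f/R+\nu_3\,e_3$. Integrating $\Delta f=2N$ gives the
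flux formula
\[
\int_{\partial\Sigma}\nu=\int_{\partial\Sigma}f\times df=\pm2\pi R^2e_3 .
\]
Choose the direction of $e_3$ so that the sign is positive. Then the mean value
of $\nu_3$ is $R$, so $R\le1$. For $R=1$, Brito and Sa Earp~\cite{BE} showed
that the hemisphere is the only compact $H$-surface spanning the circle.
So let $R<1$, and put $d=\sqrt{1-R^2}$.

\textit{Case 1: $f(\Sigma)\not\subset B_R$.}
Then equality holds in Theorem~\ref{thm:main1}, and $\{|f|\le R\}$ has area
zero. Since $f$ maps $\Sigma^\circ$ locally diffeomorphically into a sphere
transverse to $\partial B_R$, no point of $\Sigma^\circ$ is mapped into $B_R$.
Hence $f$ is an embedding onto the large cap.

\textit{Case 2: $f(\Sigma)\subset B_R$.}
Let $o=d\,e_3$. Apply Lemma~\ref{lem:balls} to the balls through the circle with
centers $he_3$, and let $h$ increase to $d$. This gives $|f-o|\le1$ on $\Sigma$,
with equality on $\partial\Sigma$. Hence along the boundary
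\[
0\le\ip{f-o}{\nu}=R\nu_r-d\nu_3 .
\]
As $\nu_r^2+\nu_3^2=1$, this implies $\nu_3\le R$. Since $R$ is the mean value
of $\nu_3$, we get $\nu_3=R$, $\nu_r=d$ and $\ip{f-o}{\nu}=0$.
By~\eqref{eq:laplace} and the divergence theorem,
\[
\int_\Sigma\bigl(1+\ip{f-o}{N}\bigr)=0 .
\]
The integrand is nonnegative, so it vanishes, and $|f-o|=1$.
Thus $f$ immerses $\Sigma$ into the small cap cut from this sphere by $B_R$.
By Lemma~\ref{lem:balls} it maps interior points to interior points, so it is a
covering map. It is one-to-one on the boundary, and is therefore an embedding
onto the small cap.
\end{proof}

\begin{remark}
The conjectures that an embedded, or a stable, CMC surface spanning a circle is
umbilical (see~\cite{Lop}) are not decided by these results.
Theorem~\ref{thm:main2} shows that a counterexample to either must have more
area than the large cap with the same boundary and mean curvature.
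\end{remark}

\end{document}
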